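# Simple length multiplicity exponential in the Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster, Martínez-Granado and Simon proved that the principal congruence surface $X(n)$ has $\exp(cn)$ simple closed geodesics of one length. We improve this to $\exp(n^3/117)$ for all large $n$, which is exponential in the Euler characteristic. The order $n^3$ in the exponent is optimal among lengths $O(n^3)$. When $L/\log n\to\infty$ and $L=o(n^3)$, we show that the largest multiplicity among lengths at most $L$ is $e^{(1/2+o(1))L}$. We also obtain exponential multiplicity on compact congruence surfaces, and on closed surfaces of every large genus.

## 1. Introduction

All surfaces are connected, oriented, complete and hyperbolic, with finite area. Closed geodesics are unoriented. Let $\mathfrak m(Y,\ell)$ be the number of simple closed geodesics of length $\ell$ on $Y$, and put
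$$
\mathfrak m(Y)=\sup_\ell \mathfrak m(Y,\ell),\qquad
\mathcal M(Y,L)=\max_{\ell\le L}\mathfrak m(Y,\ell),\qquad
\mathcal N(Y,L)=\sum_{\ell\le L}\mathfrak m(Y,\ell).
$$
For $n\ge3$ let $X(n)=\Gamma(n)\backslash\mathbb H$ and
$$
\chi_n=|\chi(X(n))|=\frac{n^3}{12}\prod_{p\mid n}(1-p^{-2}),\qquad\text{so that}\quad \frac{n^3}{2\pi^2}\le\chi_n\le\frac{n^3}{12}.
$$
A geodesic arc between cusps of $X(n)$ has *$\lambda$-length* $q\in\mathbb N$ if its lifts are $\mathrm{PSL}_2(\mathbb Z)$-equivalent to a geodesic from $\infty$ to a reduced fraction $p/q$.

### Previous results

Rivin conjectured that $\mathfrak m(Y)$ is bounded by a function of $\chi(Y)$; see [Sch]. Schmutz Schaller's surfaces with many systoles show that such a function must grow at least like $|\chi|^{4/3-\varepsilon}$ along a sequence [Sch].

The best previous lower bound is due to Gaster, Martínez-Granado and Simon [GMS, Theorems 1.3 and 1.10]. Using the McShane identity and Selberg's $3/16$ theorem, they proved that for large $n$,
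$$
\mathfrak m(X(n),\ell)\ge \exp\big((\tfrac{\pi^2}{12}-\varepsilon)n\big)\quad\text{for some }\ell\asymp n,
$$
together with the same bound for $\lambda$-lengths of simple arcs with distinct endpoints. This bound has the form $\exp(\kappa|\chi|^{1/3})$. They expected an analogue for compact congruence surfaces.

### New results

**Theorem A.** *Let $0<\varepsilon<1$. For all sufficiently large $n$:*

1. *There is $\ell\le 2\chi_n$ with*
$$\mathfrak m(X(n),\ell)\ge \big(\tfrac{32}{27}-\varepsilon\big)^{\chi_n}.$$
*In particular, $\mathfrak m(X(n))\ge \exp(n^3/117)$ for large $n$.*
2. *For any two distinct cusps of $X(n)$, there is $q\le e^{\chi_n}$ such that at least $(\frac{32}{27}-\varepsilon)^{\chi_n}$ simple geodesic arcs of $\lambda$-length $q$ join these cusps.*

In [GMS], arcs leaving a cusp are counted up to isometry. This changes the count by a factor of at most $2n$, so the bound in (2) holds for that count too.

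**Theorem B.** *Suppose $L_n/\log n\to\infty$.*

1. *If $L_n/n^3\to0$, then $\mathcal M(X(n),L_n)=e^{(1/2+o(1))L_n}$.*
2. *If $L_n\asymp n^3$, then $\log\mathcal M(X(n),L_n)\asymp n^3$.*
3. *If $L_n/n^3\to\infty$, then $\log \mathcal M(X(n),L_n)=O\big(n^3\log(L_n/n^3)\big)=o(L_n)$.*

The lower bounds in Theorem B come from a general counting theorem. For a surface $Y$, write $A=2\pi|\chi(Y)|$ for its area. Let $Y^0$ be the complement of the open cusp neighbourhoods of area $1$, and let $D$ be the diameter of $Y^0$ in the metric of $Y$.

Call a sequence $(Y_j)$ *admissible* if the lengths of its closed geodesics are bounded away from $0$ and, for every fixed $\rho$,
$$
\operatorname{area}\{x\in Y_j:\operatorname{inj}(x)<\rho\}=o(A_j).
$$
The second condition is Benjamini–Schramm convergence to $\mathbb H$. We will see that admissible sequences satisfy $D_j=o(A_j)$, so the range of lengths below is nonempty for large $j$.

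**Theorem C.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $(Y_j)$ is admissible, then for all large $j$ and all $L\in[D_j/\delta,\ \delta A_j]$,*
$$\mathcal N(Y_j,L)\ge e^{(1-\varepsilon)L}.$$
*If moreover the $Y_j$ cover a fixed arithmetic orbifold, then for all large $j$ and the same $L$,*
$$\mathcal M(Y_j,L)\ge e^{(1/2-\varepsilon)L}.$$

**Corollary D.** *There is an absolute constant $c>0$ such that:*

1. *If $\Gamma$ is a cocompact arithmetic Fuchsian group, then $\mathfrak m(Y)\ge e^{c|\chi(Y)|}$ for all but finitely many quotients $Y$ of $\mathbb H$ by torsion-free congruence subgroups of $\Gamma$.*
2. *For every sufficiently large $g$, some closed surface $Y$ of genus $g$ has $\mathfrak m(Y)\ge e^{cg}$.*

Thus any bound in Rivin's conjecture must be at least exponential in $|\chi|$. We prove no upper bound on $\mathfrak m(Y)$ itself, and we do not claim that the base $32/27$ is optimal.

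### Method

An arithmetic surface has only $O(e^{L/2})$ distinct lengths up to $L$. This is the classical source of large multiplicities in the full length spectrum [LS]. The appendix of [GMS] considers the same pigeonhole argument for simple geodesics, and notes that the necessary count is unavailable. Indeed, Mirzakhani's asymptotic [Mir] concerns a fixed surface. Also, on expander surfaces of genus $g$ with systole bounded below, most closed geodesics much longer than $\sqrt g\log g$ are not simple [DS]; see [WX] for random surfaces.

We count classes in $H_1(Y;\mathbb F_2)$ instead. A closed curve can be made simple without changing its class or increasing its length. A cycle with few components can be made connected at a cost of $o(A)$ in length. So it suffices to find many classes containing short cycles. No spectral gap is needed.

## 2. Simple geodesics from homology classes

We use the following standard facts; see [Bus]. The set $Y^0$ is compact and connected, and contains every simple closed geodesic. If all closed geodesics have length at least $s$, then $\operatorname{inj}\ge\min(s/2,\,0.4)$ on $Y^0$. Outside $Y^0$ we have $\operatorname{inj}<1$. The function $\operatorname{inj}$ is $1$-Lipschitz.

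The number $\nu$ of cusps satisfies $\nu\le|\chi|+2<A/2$. Hence $A/2\le\operatorname{area}(Y^0)\le\pi e^D$, that is,
$$
A\le 2\pi e^{D}.\tag{1}
$$

For $h\in H_1(Y;\mathbb F_2)$, let $\ell(h)$ be the infimum of the lengths of connected closed curves, not necessarily simple, in the class $h$. Call $h$ *exceptional* if it is $0$ or the class of a loop around one cusp. There are at most $\nu+1\le A$ exceptional classes.

**Lemma 1.** *Every non-exceptional class $h$ contains a simple closed geodesic $\gamma_h$ of length $\ell(h)$.*

*Proof.* We use the standard cut-and-paste argument. Take a closed curve in the class $h$, in general position, of length less than $\ell(h)+\eta$. At a double point $x$, write the curve as $\alpha\beta\alpha'$, where $\beta$ is the loop between the two visits to $x$. Replace it by $\alpha\beta^{-1}\alpha'$.

The result is still one closed curve, with the same length and the same mod $2$ class. It now touches itself at $x$ without crossing. Rounding the two corners removes this double point and creates no new one.

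After finitely many steps we have an embedded curve in the class $h$, of length less than $\ell(h)+\eta$. It is neither null-homotopic nor peripheral, since $h$ is non-exceptional. So it is homotopic to a simple closed geodesic that is no longer. There are only finitely many closed geodesics below any given length, so we may let $\eta\to0$. ∎

The map $h\mapsto\gamma_h$ is injective, since $\gamma_h$ determines $h$. The same surgery turns an arc with distinct endpoints on the boundary of a compact subsurface into an embedded arc.

In the next two lemmas, $Y=Y_j$ belongs to an admissible sequence, $u\ge4$ is fixed, and $j$ is large in terms of $u$.

**Lemma 2.** *There is a set $V_u\subset Y^0$ with $|V_u|\le Ae^{-u/2}$ such that every point of $Y^0$ is at distance less than $u$ from $V_u$. There is also a tree with vertex set $V_u$ whose edges are realised by geodesic segments of length less than $2u$.*

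These segments may cross. Let $S_u\supset V_u$ be the image of the tree in $Y$. It is path-connected.

*Proof.* Let $V_u$ be a maximal subset of $Y^0$ with pairwise distances at least $u$. The open balls of radius $u/2$ about its points are disjoint.

If $\operatorname{inj}(v)\ge u/2$, the ball about $v$ has area $2\pi(\cosh(u/2)-1)\ge2e^{u/2}$. So there are at most $\frac12Ae^{-u/2}$ such points. The other points of $V_u$ are centres of disjoint embedded balls of a fixed radius, contained in $\{\operatorname{inj}<u\}$. So there are $o(A)$ of them.

The open balls of radius $u$ about the points of $V_u$ cover the connected set $Y^0$. Their intersection graph is therefore connected, and we take a spanning tree. ∎

Lemma 2 gives $D\le 2u+2uAe^{-u/2}$. Since $A\to\infty$ and $u$ is arbitrary, $D=o(A)$.

For each $p\in Y^0$, fix a segment of length less than $u$ from $p$ to $V_u$. Given a path $X$ with endpoints in $Y^0$, extend it by these segments to a path $\bar X$ with endpoints in $V_u$. Close $\bar X$ up through the tree, and let $\langle X\rangle_u\in H_1(Y;\mathbb F_2)$ be the class of the resulting loop.

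**Lemma 3.** *For paths $X_1,\dots,X_k$ with endpoints in $Y^0$, the class $h=\sum_i\langle X_i\rangle_u$ satisfies*
$$
\ell(h)\le\sum_i\operatorname{length}(X_i)+2uk+4uAe^{-u/2}.
$$
*If $\sum_iX_i$ is a mod $2$ cycle, then $h$ is its homology class.*

*Proof.* Form a multigraph on $V_u$ with one edge for each $\bar X_i$. Add each tree edge once if an odd number of the closing paths use it, and twice otherwise. This multigraph is connected and all its degrees are even. An Euler circuit gives a closed curve in the class $h$ satisfying the length bound.

If $\sum X_i$ is a cycle, the added segments cancel in pairs. The closing paths then sum to a cycle in a tree, which is zero. ∎

## 3. The geometry of $X(n)$

The Farey tessellation descends to an ideal triangulation of $X(n)$ with $N=2\chi_n$ triangles and $3\chi_n$ edges. Its dual graph $G$ is cubic, and $X(n)$ deformation retracts onto $G$. We embed $G$ so that the midpoints of its edges are the images of the orbit $\mathrm{PSL}_2(\mathbb Z)\,i$. These midpoints lie in $X(n)^0$.

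We use the usual coding of left and right turns [Ser] by
$$
\mathsf L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \mathsf R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$
Both have operator norm $\varphi=(1+\sqrt5)/2$, and $0.96<2\log\varphi<0.97$.

A *$k$-path* is an oriented non-backtracking path $U$ in $G$ with $k+1$ edges. Its $k$ turns spell a word $w(U)$ in $\mathsf L,\mathsf R$, which we also regard as a matrix. Each word of length $k$ is spelled by exactly $3N$ of the $k$-paths, one for each oriented first edge. The part of $U$ between its first and last midpoints is homotopic, with fixed endpoints, to a geodesic segment of length
$$
d(i,w(U)i)=2\log\|w(U)\|.\tag{2}
$$

**Lemma 4.** *The girth of $G$ is at least $\log n/\log\varphi$. The sequence $(X(n))$ is admissible, and $D=O(\log n)$.*

*Proof.* A cycle of length $k$ spells a word $w$ conjugate to an element of the normal subgroup $\Gamma(n)$, so $w\in\Gamma(n)$. Some off-diagonal entry of $w$ is nonzero. Hence $n\le\|w\|\le\varphi^k$.

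Closed geodesics have trace at least $3$ in absolute value, so their lengths are bounded below. Fix $\rho$ and a compact set $K\subset\mathbb H$. Only finitely many elements of $\mathrm{PSL}_2(\mathbb Z)$ move a point of $K$ by less than $2\rho$, and for large $n$ no nontrivial one lies in $\Gamma(n)$. By normality, $\operatorname{inj}\ge\rho$ on the image of $\mathrm{PSL}_2(\mathbb Z)K$. By enlarging $K$, this image covers a proportion of $X(n)$ as close to $1$ as we wish. This proves admissibility.

Every point of $X(n)^0$ is within $\log n+O(1)$ of the image of some $gi$ with $g\in\mathrm{SL}_2(\mathbb Z)$. Since $d(i,gi)=2\log\|g\|$, it suffices to show that $g$ is congruent mod $n$ to an element of $\mathrm{SL}_2(\mathbb Z)$ with entries $O(n^3)$.

Reduce the bottom row of $g$ to $(c,d)\in[1,n]^2$. Let $k$ be the product of the primes dividing $c$ but not $d$. Since $\gcd(c,d,n)=1$, the integers $c$ and $d+kn$ are coprime. They form the bottom row of some $g'\in \mathrm{SL}_2(\mathbb Z)$ with entries $O(n^2)$. Then $g\equiv\mathsf L^xg'\pmod n$ for some $0\le x<n$. ∎

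## 4. Proof of Theorem A

The main estimate is the following.

**Proposition 5.** *For large $n$, every $h\in H_1(X(n);\mathbb F_2)$ has $\ell(h)\le1.95\,\chi_n$, and*
$$
\sum_{h\text{ non-exceptional}}e^{-\ell(h)/2}\ \ge\ \big(\tfrac{32}{27}\big)^{\chi_n}e^{-o(\chi_n)}.
$$

Call a set $F$ of edges of $G$ *even* if every vertex meets $0$ or $2$ of its edges. An even set is a disjoint union of cycles, so $|F|\le N$. The map $F\mapsto[F]$ is a bijection from even sets to $H_1(G;\mathbb F_2)=H_1(X(n);\mathbb F_2)$.

### Step 1. The length of a class

Fix $k\ge1$ and define
$$
\Lambda_k(F)=\frac1k\sum_{k\text{-paths }U\subset F}\log\|w(U)\|.
$$
We claim that, uniformly in $F$ as $n\to\infty$,
$$
\ell([F])\le\Lambda_k(F)+o(N).\tag{3}
$$

Let $C$ be a cycle of $F$ with $m$ edges, and orient it. Starting at a midpoint, cut $C$ into $\lfloor m/k\rfloor$ blocks of $k$ turns and one block of fewer than $k$ turns. Straighten each block using (2). The last block contributes length at most $k$.

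Average over the $m$ starting midpoints. Some choice gives a closed curve homotopic to $C$, based in $X(n)^0$, of length at most
$$
\frac1k\sum_{U}2\log\|w(U)\|+k,
$$
where $U$ runs over the positively oriented $k$-paths in $C$. By (2), reversing $U$ does not change $\|w(U)\|$. So this bound equals $\Lambda_k(C)+k$.

By Lemma 4, $F$ has $O(N/\log n)$ cycles. Lemma 3 now gives
$$
\ell([F])\le\Lambda_k(F)+O\big((k+2u)N/\log n\big)+4uAe^{-u/2}.
$$
Since $A=\pi N$ and $u$ is arbitrary, (3) follows.

For $k=1$ we have $\Lambda_1(F)=2|F|\log\varphi\le1.94\,\chi_n$. This proves the first assertion of Proposition 5.

### Step 2. A weighted count of even sets

Put $t=2/3$ and $Z=\sum_{F\text{ even}}t^{|F|}$. We claim that
$$
Z\ge(32/27)^{\chi_n}.\tag{4}
$$
This is a case of the Bethe lower bound for the ferromagnetic Ising model. The direct proof below follows the loop-series idea of [CC, SWW].

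Expanding the product gives the classical high-temperature identity
$$
Z=2^{-N}\sum_{\sigma\in\{\pm1\}^{V(G)}}\ \prod_{xy\in E(G)}(1+t\sigma_x\sigma_y).\tag{5}
$$
For $s=\pm1$, set
$$a(s)=\tfrac{\sqrt2}{3}(\sqrt3+s),\qquad b(s)=\tfrac13(\sqrt3-2s).$$
Then $1+\frac23ss'=a(s)a(s')+b(s)b(s')$. Substitute this into (5) and expand, letting $J$ be the set of edges at which the $b$-term is chosen. We obtain
$$
Z=\sum_{J\subset E(G)}\ \prod_{x\in V(G)}f_{\deg_J(x)},\qquad f_d=\frac12\sum_{s=\pm1}a(s)^{3-d}b(s)^d.
$$
Direct calculation gives
$$
f_0=\frac{4\sqrt6}{9},\qquad f_1=0,\qquad f_2=\frac{\sqrt6}{9},\qquad f_3=\frac{5\sqrt3}{9}.
$$
All terms are therefore nonnegative. The term $J=\emptyset$ equals $f_0^N=(32/27)^{N/2}$, which proves (4).

### Step 3. All words are equally frequent

Choose a random even set $F$ with probability $t^{|F|}/Z$. We claim that for each fixed word $w$ of length $k$,
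$$
\mathbb E\,\#\{U\subset F: w(U)=w\}=2^{1-k}\,\mathbb E|F|+o(N).\tag{6}
$$

Let $\mu$ be the probability measure on $\{\pm1\}^{V(G)}$ proportional to the product in (5). This is the Ising measure with no external field and inverse temperature $\beta$, where $\tanh\beta=t$. We use the following theorem.

> **Theorem** (Montanari–Mossel–Sly [MMS, Theorem 2.4(I)]). Consider $d$-regular graphs converging locally to the $d$-regular tree, and suppose $(d-1)\tanh\beta>1$. Fix a radius, and take the ball of that radius about a uniformly random vertex. The total variation distance between the marginal of the Ising measure on this ball and the corresponding marginal of $\frac12(\mu_++\mu_-)$ tends to $0$ in probability. Here $\mu_\pm$ are the plus and minus Ising measures on the tree.

It applies because the girth of $G$ tends to infinity and $2t>1$. For a $k$-path $U$, whose edges are distinct when $n$ is large, the expansion that gives (5) also gives
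$$
\mathbb P(U\subset F)=\int\prod_{xy\in U}\frac{t\sigma_x\sigma_y}{1+t\sigma_x\sigma_y}\,d\mu(\sigma).
$$
The integrand is bounded by $2^{k+1}$ in absolute value. It depends only on the spins within distance $k+1$ of the first vertex of $U$.

The measures $\mu_\pm$ are invariant under all automorphisms of the tree, and these act transitively on $k$-paths. Hence there is a number $p_k$, independent of $U$, such that
$$
\sum_U|\mathbb P(U\subset F)-p_k|=o(N).
$$
So the left side of (6) is $3Np_k+o(N)$ for each of the $2^k$ words. Since $F$ contains exactly $2|F|$ of the $k$-paths, (6) follows.

### Step 4. Proof of Proposition 5

The norm of a nonnegative matrix is at most the sum of its entries. The sum of all words of length $k$ is $(\mathsf L+\mathsf R)^k$, whose entries sum to $2\cdot3^k$. By concavity of the logarithm,
$$
2^{-k}\sum_w\log\|w\|\le k\log\tfrac32+\log2 .
$$
Together with (6) and $|F|\le N$, this gives
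$$
\tfrac12\,\mathbb E\Lambda_k(F)\le\log\tfrac32\cdot\mathbb E|F|+N/k+o(N).
$$
By Jensen's inequality,
$$
\sum_{F\text{ even}}e^{-\Lambda_k(F)/2}
=Z\;\mathbb E\exp\Big(|F|\log\tfrac32-\tfrac12\Lambda_k(F)\Big)\ge Z\,e^{-N/k-o(N)}.
$$
Since $k$ is arbitrary, (3) and (4) yield
$$\sum_he^{-\ell(h)/2}\ge(32/27)^{\chi_n}e^{-o(\chi_n)}.$$
The exceptional classes contribute only $O(\chi_n)$. ∎

### Proof of Theorem A(1)

The geodesics $\gamma_h$ of Lemma 1 are distinct and simple, with lengths $\ell(h)\le2\chi_n$. The trace $\tau=2\cosh(\ell(h)/2)$ is an integer that determines the length, and $e^{-\ell(h)/2}\le2/\tau$. Grouping by trace,
$$
\big(\tfrac{32}{27}\big)^{\chi_n}e^{-o(\chi_n)}
\le\mathcal M(X(n),2\chi_n)\sum_{3\le\tau\le2e^{\chi_n}}\frac2\tau
=O(\chi_n)\cdot\mathcal M(X(n),2\chi_n).
$$
This is the first claim. The second follows from $\chi_n\ge n^3/(2\pi^2)$ and
$$\frac{\log(32/27)}{2\pi^2}=0.00860\ldots>\frac1{117}.\qquad∎$$

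### Proof of Theorem A(2)

Fix points $x_1,x_2$ on the two relevant boundary horocycles of $X(n)^0$, and fix a path $\omega$ from $x_1$ to $x_2$ of length at most $D$. For non-exceptional $h$, travel from $x_1$ to $\gamma_h$ by a path of length at most $D$, go once around $\gamma_h$, return the same way, and then follow $\omega$.

Choose $a\in(0,1)$ so small that this path avoids the closed cusp neighbourhoods of area $a$. Extend both ends to those neighbourhoods by vertical segments of length $\log(1/a)$. The surgery of Lemma 1 gives an embedded arc with the same endpoints and mod $2$ class, of length at most
$$\ell(h)+3D+2\log(1/a)+1.$$

Since the cusps are distinct, this arc straightens to a simple geodesic arc $\alpha_h$. Let $q_h$ be its $\lambda$-length. A lift of the embedded arc joins two horoballs at distance $2\log(nq_h/a)$. Hence, for large $n$,
$$
q_h\le e^{(\ell(h)+3D)/2}\le e^{\chi_n}.
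$$

If $\alpha_h=\alpha_{h'}$, then $h-h'$ lies in the span of the two cusp classes. So $h\mapsto\alpha_h$ is at most $4$-to-$1$. By Proposition 5 and $D=O(\log n)$, the sum of $1/q$ over the distinct arcs obtained is at least $(32/27)^{\chi_n}e^{-o(\chi_n)}$. Since $\sum_{q\le e^{\chi_n}}1/q=O(\chi_n)$, some $q$ occurs as often as claimed. ∎

**Remark.** The theorem of [MMS] is used only to improve the base. Take $k=1$ in (3), take $t=1/\varphi$ in (5), and keep only the term $\sigma\equiv1$. This already proves Theorem A with $\varphi^3/4=1.059\ldots$ in place of $32/27$.

## 5. Proof of Theorem C and Corollary D

In Steps 1–4, $C$ and $c$ denote positive absolute constants. Fix a large integer $r$ and put $R=r^2$. Let $Y=Y_j$, with $j$ large in terms of $r$, and let $S=S_r$ be the connected set from Lemma 2.

Let $P$ be a maximal subset of $\{\operatorname{inj}\ge10R\}\subset Y^0$ with pairwise distances at least $1$. By comparing areas, $|P|\le CA$, and a ball of radius $a$ contains at most $Ce^a$ points of $P$.

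Two distinct points of $P$ at distance at most $R$ are joined by a unique shortest segment. Call this segment a *chord* if it is disjoint from $S$.

### Step 1. There are at least $cAe^R$ chords

Let $W$ be the union of $\{\operatorname{inj}<10R+1\}$ and the $2$-neighbourhood of $S$. For $r$ large, and then $j$ large,
$$
\operatorname{area}(W)\le o(A)+Cre^{-r/2}A\le\frac{A}{2(R+1)}.
$$
The geodesic flow preserves Liouville measure. So for at least half of all unit tangent vectors $v$, the geodesic $\xi_v$ with initial vector $v$ is outside $W$ at each of the times $0,1,\dots,R$. For such $v$, the segment $\xi_v([0,R])$ lies in $\{\operatorname{inj}\ge10R\}$ and has distance at least $3/2$ from $S$.

Consider the pairs $(x,y)=(\xi_v(0),\xi_v(s))$ with such $v$ and with $s\in[R-3,R-2]$. Polar coordinates about $x$ are injective at these radii. So these pairs form a subset of $Y\times Y$ of measure at least
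$$\pi A\int_{R-3}^{R-2}\sinh s\,ds\ge cAe^R.$$

For each pair, choose $p,p'\in P$ within distance $1$ of $x,y$ respectively. Then $0<d(p,p')\le R$. By convexity of the distance function in the embedded ball $B(x,10R)$, the segment $[p,p']$ stays within distance $1$ of $[x,y]$. It is therefore a chord. Each chord arises from a set of pairs of measure at most $C$, which proves the claim.

### Step 2. Many systems of chords have the same endpoints

Say that two chords *conflict* if their distance is at most $7r$. We claim that a chord $X$ conflicts with at most $CR^2e^{R+14r}$ chords.

Choose $R+1$ points on $X$ so that every point of $X$ is within distance $1$ of one of them. If $[p,p']$ conflicts with $X$, then one of these points $x$ satisfies
$$d(x,p)+d(x,p')\le R+14r+2.$$
For each $x$, and each of the $O(R)$ possible values of $\lfloor d(x,p)\rfloor$, there are at most $Ce^{R+14r}$ such pairs. This proves the claim.

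Put $m=\lceil Ae^{-15r}\rceil$, so that $m\le2Ae^{-15r}$ for large $j$. A *system* is a set of $m$ chords, no two of which conflict. For large $r$, the number $m\cdot CR^2e^{R+14r}$ is less than half the lower bound of Step 1. Choosing chords one at a time, we find at least
$$
\frac{(cAe^R/2)^m}{m!}\ge\Big(\frac{cAe^R}{2m}\Big)^m\ge e^{Rm}
$$
systems.

Each system has $2m$ distinct endpoints. The number of possible endpoint sets is at most
$$
\binom{|P|}{2m}\le(Ce^{15r})^{2m}\le e^{31rm}.
$$
So there is a family $\mathcal F$ of at least $e^{(R-31r)m}$ systems with the same endpoint set.

### Step 3. These systems are homologically distinct

Let $\mathcal X\ne\mathcal X'$ belong to $\mathcal F$. The sum $z$ of all chords of both systems is a mod $2$ cycle. We show that $[z]\ne0$.

Choose $X'=[p,p']\in\mathcal X'\setminus\mathcal X$, and let $X\in\mathcal X$ be the chord with endpoint $p$. Chords are determined by their endpoints, so $p'$ is an endpoint of a different chord of $\mathcal X$. Hence $d(p',X)>7r$, and there is a point $x\in X'$ with $d(x,X)=4r$.

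The open ball $B=B(x,3r)$ is embedded and misses $X$. Since chords within a system are more than $7r$ apart, $B$ misses every other chord of $\mathcal X$, and every chord of $\mathcal X'$ except $X'$. In particular, $B$ contains neither $p$ nor $p'$. Since $\operatorname{inj}(x)\ge9R$, the chord $X'$ meets $B$ in exactly one diameter.

Each of the two open half-balls contains a ball of radius $r$ centred in $Y^0$. By Lemma 2, each therefore contains a point of $S$. Join these two points by a geodesic segment in $B$, and close it up by a path in $S$.

No chord meets $S$, so this loop meets $z$ exactly once, transversally. Its mod $2$ intersection number with $z$ is $1$. Hence $[z]\ne0$.

### Step 4. Counting at a length comparable to the area

Let $b(L)=\#\{h:\ell(h)\le L\}$. Apply Lemma 3 with $u=30r$, and set
$$h(\mathcal X)=\sum_{X\in\mathcal X}\langle X\rangle_u\qquad(\mathcal X\in\mathcal F).$$
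By Step 3 and the last assertion of Lemma 3, these classes are distinct. Since $Ae^{-u/2}\le m$, they satisfy
$$\ell(h(\mathcal X))\le L_0:=(R+180r)m.$$
Therefore
$$
b(L_0)\ge\exp\Big(\frac{r-31}{r+180}\,L_0\Big),\qquad L_0\ge e^{-15r}A .
$$

Given $\eta\in(0,1/10)$, fix $r$ large enough for Steps 1–3 and such that $\frac{r-31}{r+180}>1-\eta/2$. This choice depends only on $\eta$. There are at most $A$ exceptional classes. So for large $j$, at least $e^{(1-\eta)L_0}$ non-exceptional classes have $\ell(h)\le L_0$.

### Step 5. Shorter lengths

Put $\delta=\eta e^{-15r}$ and let $D/\delta\le L\le\delta A$. Then $D\le\eta L$ and $L\le\eta L_0$. Set
$$
k=\Big\lceil\frac{L_0}{L-2D}\Big\rceil\le\frac{(1+\eta)L_0}{(1-2\eta)L}.
$$
For non-exceptional $h$ with $\ell(h)\le L_0$, cut $\gamma_h\subset Y^0$ into $k$ pieces of length at most $L-2D$. Join each cutting point to a base point of $Y^0$ by a path of length at most $D$. This writes $h$ as a sum of $k$ classes of loops of length at most $L$.

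Hence $b(L)^k\ge e^{(1-\eta)L_0}$, which gives $b(L)\ge e^{(1-4\eta)L}$. By (1), $A\le2\pi e^{\eta L}$ and $L\ge D\to\infty$. Lemma 1 now gives, for large $j$,
$$
\mathcal N(Y,L)\ge b(L)-A\ge e^{(1-5\eta)L}.
$$

Finally, suppose the $Y_j$ cover $\Gamma\backslash\mathbb H$ with $\Gamma$ arithmetic. Luo and Sarnak [LS] proved that the number of distinct traces of $\Gamma$ in an interval of length $1$ is bounded by a constant depending only on $\Gamma$. So $Y_j$ has $O_\Gamma(e^{L/2})$ distinct closed geodesic lengths up to $L$. Thus $\mathcal M(Y_j,L)\ge e^{(1/2-6\eta)L}$ for large $j$. Taking $\eta\le\varepsilon/6$ proves Theorem C. ∎

### Proof of Corollary D

Take $\varepsilon=1/4$ and $L=\delta A_j$ in Theorem C. Every admissible sequence of covers of a fixed arithmetic orbifold then has $\mathfrak m(Y_j)\ge e^{\delta A_j/4}$ for large $j$, with $\delta$ absolute. Closed geodesic lengths in covers of a fixed orbifold are bounded below. So only Benjamini–Schramm convergence needs to be checked.

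For (1), congruence covers of a fixed compact arithmetic orbifold converge to $\mathbb H$ in this sense as their degree tends to infinity [ABB+, Theorem 1.12]. There are only finitely many covers of each degree.

For (2), fix an arithmetic surface of genus $2$, such as the Bolza surface. A uniformly random cover of degree $g-1$ is connected with probability tending to $1$ [LiSh, Theorem 1.12], and it then has genus $g$. These covers Benjamini–Schramm converge to $\mathbb H$ in probability [MP, §1.5]. A diagonal choice gives an admissible sequence with one surface in each large genus. ∎

## 6. Upper bounds and proof of Theorem B

**Lemma 6.** *For all $n\ge3$, $L>0$ and $\varepsilon>0$,*
$$
\mathcal M(X(n),L)\le C_\varepsilon\, n^3e^{(1/2+\varepsilon)L},\tag{7}
$$
$$
\mathcal N(X(n),L)\le\big(2e(1+L/\chi_n)\big)^{6\chi_n}.\tag{8}
$$

*Proof of (7).* Each hyperbolic conjugacy class of $\mathrm{PSL}_2(\mathbb Z)$ contains a word in $\mathsf L,\mathsf R$ that uses both letters. It therefore contains a matrix $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with positive entries.

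Given the trace $\tau$, this matrix is determined by $a<\tau$ and a divisor $b$ of $a(\tau-a)-1$. The divisor bound leaves $O_\varepsilon(\tau^{1+\varepsilon})$ classes. Each splits into at most $[\mathrm{PSL}_2(\mathbb Z):\Gamma(n)]\le n^3$ classes under conjugation by $\Gamma(n)$. Since $\tau\le2e^{L/2}$, (7) follows.

*Proof of (8).* Let $\gamma$ be a simple closed geodesic of length $\ell\le L$. Suppose its cyclic word of turns switches between $\mathsf L$ and $\mathsf R$ exactly $2k$ times. Comparing entries,
$$2\cosh(\ell/2)\ge\operatorname{tr}\big((\mathsf{LR})^k\big)=2\cosh(2k\log\varphi).$$
So the number of switches is at most $\ell/(2\log\varphi)\le2L$.

For each of the $6\chi_n$ corners $\theta$ of the triangulation, let $x_\theta$ be the number of arcs of $\gamma$ cutting off that corner. These normal coordinates determine $\gamma$. Let $\theta'$ be the next corner around the same cusp.

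A crossing of the edge between $\theta$ and $\theta'$ contributes equally to $x_\theta$ and $x_{\theta'}$, unless $\gamma$ switches there. Each edge has two ends, so
$$
\sum_\theta|x_\theta-x_{\theta'}|\le4L.
$$
Around each cusp some $x_\theta$ is zero. Otherwise the arcs nearest the cusp would close up to a peripheral component of $\gamma$. Hence the differences $x_\theta-x_{\theta'}$ determine all the $x_\theta$.

The number of vectors in $\mathbb Z^E$ with $\ell^1$-norm at most $K$ is at most
$$2^E\binom{E+\lfloor K\rfloor}{E}\le\big(2e(1+K/E)\big)^E.$$
Taking $E=6\chi_n$ and $K=4L$ gives (8). ∎

*Proof of Theorem B.* By Lemma 4, Theorem C applies to $X(n)$, with $D=O(\log n)$ and $A\asymp n^3$.

In case (1), for every $\delta>0$ the length $L_n$ eventually lies in $[D/\delta,\delta A]$. Theorem C gives the lower bound, and (7) gives the matching upper bound.

In case (2), apply Theorem C with $\varepsilon=1/4$ at the length $\min(L_n,\delta A)\asymp n^3$. The upper bound is again (7).

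Case (3) follows from (8), since $\mathcal M\le\mathcal N$. ∎
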